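\documentclass[12pt,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}

\title{Linearly stable discrete breathers from every Anderson mode of an infinite disordered electrical lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study an infinite LC lattice with random capacitors and varactor nonlinearity. On a ring of 21 nodes, Chen and Palmero found numerically that one Anderson mode continues into spectrally stable discrete breathers. We prove that in the infinite lattice, at any disorder strength, almost surely every Anderson mode generates exponentially localized breathers that are linearly stable. Apart from shifts of phase and frequency, all perturbations stay bounded in the energy norm for all time. Among frequency shifts smaller than $\epsilon$, those left out have measure at most $\exp(-\epsilon^{-\beta})$ for small $\epsilon$, with $\beta>0$. Stability holds although the breather frequency lies inside a dense point spectrum, parametric resonances are dense, and the localization length diverges at zero frequency.
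\end{abstract}

\maketitle

\section{INTRODUCTION}

Disorder localizes linear waves \cite{anderson}, and in one dimension any amount of it suffices \cite{ks,dks}. The fate of the localized modes under nonlinearity has been studied for four decades. Fr\"ohlich, Spencer and Wayne constructed invariant tori in a model written in the basis of localized modes \cite{fsw}. Albanese and Fr\"ohlich continued localized modes of random lattices into periodic orbits whose frequencies fill Cantor sets \cite{af}. Quasiperiodic solutions of the random nonlinear Schr\"odinger lattice were obtained at strong disorder by Bourgain and Wang \cite{bw08}, and at arbitrary disorder in one dimension by Liu and Wang \cite{lw}. Kopidakis and Aubry computed discrete breathers (DBs) with frequencies inside the linear band and found numerically that such intraband DBs can be stable \cite{ka}. Aubry and Schilling proved their existence for an anharmonic system weakly coupled to a harmonic bath \cite{as}. These theorems concern existence. Stability proofs for DBs use the anticontinuous limit \cite{ma,aubry} or computer assistance \cite{ak}, with frequencies outside the band. At strong disorder, localization is also known to survive a prescribed localized drive \cite{sw,bw04}. The drive exerted by a DB, however, is itself a function of the disorder.

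Electrical lattices allow DBs to be observed node by node \cite{palmero,chase}. Recently Chen and Palmero \cite{cp} built a disordered ring of 21 resonators with varactor diodes. They continued one Anderson mode numerically into a family of DBs, and their computed Floquet multipliers lay on the unit circle. This leaves open the other modes, other realizations and long chains. The last point is the serious one. A DB of frequency $\Omega$ can pump two modes whose frequencies add up to $2\Omega$, and in an infinite chain these sums are dense.

In this paper we prove that almost surely every Anderson mode of the infinite chain generates linearly stable DBs. To our knowledge this is the first stability proof for intraband DBs of a fully nonlinear random lattice. We first establish localization and nonresonance properties of the linear chain. We then construct the DBs and carry out their Floquet analysis.

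\section{THE THEORETICAL MODEL}

Node $n\in\mathbb Z$ carries voltage $V_n$ and charge $q_n$, and the current $I_n$ flows to node $n+1$ through an inductor $L$. In units with $L=1$, Kirchhoff's laws read
\begin{equation}\label{model}
\dot q_n=I_{n-1}-I_n,\qquad \dot I_n=V_n-V_{n+1},\qquad q_n=C_nV_n-f(V_n).
\end{equation}
Thus $\ddot q_n=(\Delta V)_n=V_{n+1}+V_{n-1}-2V_n$. The small-signal capacitances $C_n$ are independent, with a common bounded density $w$ of compact support in $(0,\infty)$. The support may be arbitrarily narrow. The function $f$ is odd and analytic near $0$, with $f(V)=\kappa V^3+O(V^5)$ and $\kappa>0$. The circuit of Ref.~\cite{cp} is the case
\[
f'(V)=C_0^*-\frac{C_0^*}{1+\ln(1+gV^2)},\qquad \kappa=\frac{gC_0^*}{3}.
\]

The linear modes are the real solutions of
\begin{equation}\label{modes}
-\Delta\psi_j=\lambda_jC\psi_j,\qquad \lambda_j=\omega_j^2,\qquad \sum_nC_n\psi_j(n)^2=1 .
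\end{equation}
The main node $x_j$ is a point where $|\psi_j|$ is largest. The label $0$ denotes an arbitrarily chosen mode, and $\langle n\rangle=1+|n|$.

Put $Z=(q_n/\sqrt{C_n},I_n)\in\mathcal H=\ell^2\oplus\ell^2$. Then Eq.~(\ref{model}) becomes $\dot Z=\mathcal D\nabla H(Z)$, where $H$ is the stored energy, $\nabla H=(\sqrt{C_n}V_n,I_n)$, and
\[
\mathcal D(x,y)=\left(\frac{y_{n-1}-y_n}{\sqrt{C_n}},\ \frac{x_n}{\sqrt{C_n}}-\frac{x_{n+1}}{\sqrt{C_{n+1}}}\right)
\]
is skew-adjoint. Perturbations of a solution obey
\begin{equation}\label{lin}
\dot z=\mathcal D(1+B)z,\qquad B(x,y)=\left(\frac{f'(V_n)}{C_n-f'(V_n)}\,x_n,\ 0\right).
\end{equation}
The quantity $\|z\|^2/2$ is the energy of $z$ in the linear chain. The self-adjoint operator $D=i\mathcal D$ has eigenvalues $\pm\omega_j$, with unit eigenvectors
\[
e_j^\pm=\frac1{\sqrt2}\left(\sqrt{C_n}\,\psi_j(n),\ \pm i\,\frac{\psi_j(n)-\psi_j(n+1)}{\omega_j}\right).
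\]

The letters $K$ and $c$ denote large and small positive constants. Except in bounds on probabilities and expectations, they may depend on the realization and on the chosen mode.

\section{RESULTS AND DISCUSSION}

\begin{theorem}
There is an absolute constant $\beta>0$ such that, almost surely, the following holds for every mode $(\omega_0,\psi_0)$. There are constants $a,K>0$ and a Borel set $\Sigma\subset(0,\infty)$ with
\begin{equation}\label{meas}
\operatorname{meas}\big((0,\epsilon)\setminus\Sigma\big)\le\exp(-\epsilon^{-\beta})\quad\text{for all small }\epsilon,
\end{equation}
such that for $h\in\Sigma$ and $\Omega=\omega_0+h$:

(a) Equation (\ref{model}) has a solution with $V(t+\pi/\Omega)=-V(t)$ and
\[
\big|V_n(t)-\alpha_0\sqrt h\,\psi_0(n)\cos\Omega t\big|\le Kh^{3/2}e^{-a|n|},\qquad
\alpha_0^2=\frac{8}{3\kappa\omega_0\sum_n\psi_0(n)^4}.
\]

(b) Its whole Floquet spectrum lies on the unit circle. The space $\mathcal H$ is the direct sum of two subspaces invariant under the Floquet operator: the plane of phase and frequency shifts, and a closed subspace $\mathcal N$. Solutions of Eq.~(\ref{lin}) with $z(0)\in\mathcal N$ satisfy $\|z(t)\|\le2\|z(0)\|$ for all $t\in\mathbb R$.

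(c) There is $K_h$ such that a solution of Eq.~(\ref{model}) starting at a small distance $r$ from the DB orbit stays within $K_hr$ of it for $|t|\le1/(K_hr)$.
\end{theorem}

Part (a) is of the type proved in Ref.~\cite{af}. The main result is part (b), together with the bound (\ref{meas}).

\subsection{The linear chain with capacitive disorder}

We need localization with some control at low frequency. Bounds of this kind are known \cite{bho}. We include a short proof that requires only a bounded density.

\begin{lemma}\label{loc}
There is $\gamma>0$ such that, almost surely, the modes form a basis, their frequencies are positive and distinct, and
\begin{gather}
\sum_j\omega_j^6\,e^{\gamma\omega_j^4|n-x_j|}\,\psi_j(n)^2\le K\langle n\rangle^2\qquad(n\in\mathbb Z),\label{L}\\
\#\{j:\ \omega_j\ge\eta,\ |x_j|\le X\}\le K(X+\eta^{-5})\qquad(0<\eta\le1).\label{count}
\end{gather}
\end{lemma}

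\begin{pf}
We use the method of Kunz and Souillard \cite{ks,simon}. Take a finite chain with grounded ends containing the nodes $0$ and $m>0$. For fixed $\lambda>0$, let $u$ solve $-\Delta u=\lambda Cu$ and vanish at the right end. The ratios $r_l=u_l/u_{l-1}$ obey $1/r_l=2-\lambda C_l-r_{l+1}$. Let $F_l$ be the density of the measure $\mathbb E[\,|r_l\cdots r_m|;\,r_l\in dx]$, and let $w_\lambda$ be the density of $\lambda C_l$. Then $\|F_m\|_2\le\|w_\lambda\|_2\le K\lambda^{-1/2}$ and $F_l=\mathcal{UK}F_{l+1}$, where
\[
\mathcal KF(x)=\int w_\lambda(2-x-y)F(y)\,dy,\qquad \mathcal UF(x)=|x|^{-1}F(1/x).
\]
On $L^2(\mathbb R)$, $\mathcal K$ is a contraction and $\mathcal U$ is unitary.

Let $P$ project on Fourier frequencies $|\xi|\le\pi/32$. It commutes with $\mathcal K$. Since $|\hat w(\xi)|\le1-c\min(\xi^2,1)$, we have $\|\mathcal K(1-P)\|\le1-c\lambda^2$ for bounded $\lambda$. The Hilbert--Schmidt norm of $1_{[-1,1]}P$ is $1/4$, and $\mathcal U$ exchanges $[-1,1]$ with its complement. Hence $\|P\mathcal UP\|\le1/2$. So for any $F$, one of $F$ and $\mathcal UF$ has a component of norm at least $\|F\|/4$ in the range of $1-P$. It follows that $\|\mathcal{KUK}\|\le1-c\lambda^2$, and $\|F_1\|_2\le K\lambda^{-1/2}e^{-c\lambda^2m}$.

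We have $\partial\lambda_j/\partial C_0=-\lambda_j\psi_j(0)^2$. A given number is the eigenvalue of a mode with $\psi(0)\neq0$ for at most one value of $C_0$. Changing variables from $C_0$ to $\lambda_j$ therefore gives
\[
\mathbb E\sum_{\lambda<\lambda_j<4\lambda}|\psi_j(0)\psi_j(m)|\,1_{\{|\psi_j(1)|\le t|\psi_j(0)|\}}
\le\|w\|_\infty\int_\lambda^{4\lambda}\frac{d\lambda'}{\lambda'}\int_{-t}^tF_1\,dx
\le K\sqrt{t/\lambda}\;e^{-c\lambda^2m}.
\]
The remaining modes contribute at most $t^{-1}\sum_j|\psi_j(1)\psi_j(m)|\le K/t$. Choosing $t=e^{c\lambda^2m}$ and reducing $c$, we get
\begin{equation}\label{corr}
\mathbb E\sum_{\lambda<\lambda_j<4\lambda}|\psi_j(n)\psi_j(m)|\le K\lambda^{-1/2}e^{-c\lambda^2|n-m|}.
\end{equation}

Up to a bounded factor, this sum is the total variation, on an open interval, of a spectral measure of $-C^{-1/2}\Delta C^{-1/2}$. Total variation is lower semicontinuous as the chain grows, and its summability in $m$ excludes continuous spectrum in the interval \cite{aw}. So the infinite chain has a basis of modes and satisfies (\ref{corr}). Zero is not an eigenvalue, and eigenvalues are simple because the Wronskian is constant.

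Summing (\ref{corr}) over dyadic $\lambda$ shows that, for small $\gamma$,
\[
\mathbb E\sum_{n,m,j}\langle n\rangle^{-2}\omega_j^6e^{\gamma\omega_j^4|n-m|}|\psi_j(n)\psi_j(m)|<\infty .
\]
Keeping only $m=x_j$ gives (\ref{L}). By (\ref{L}), each mode counted in (\ref{count}) has half its weight in $|n|\le2X+K\eta^{-5}$. Since $\sum_jC_n\psi_j(n)^2=1$, Eq.~(\ref{count}) follows.
\end{pf}

Truncating $\psi_j$ and using (\ref{L}) gives the following fact.

\medskip\noindent
(Q) Fix $s>0$. If $\Lambda=[x_j-l,x_j+l]\subset[-N,N]$ and $\omega_j^4l\ge cN^s$, then for large $N$ the chain on $\Lambda$ with grounded ends has a frequency within $N^{-18}$ of $\omega_j$.

\begin{lemma}\label{two}
Almost surely the following holds for large $N$. Let $\mu_1,\mu_2,\mu_3$ be frequencies of grounded chains on intervals $\Lambda_1,\Lambda_2,\Lambda_3\subset[-N,N]$, with $\Lambda_1\cap\Lambda_2=\emptyset$. Then
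\begin{equation}\label{box}
|k_1\mu_1-k_2\mu_2-k_3\mu_3|\ge N^{-16}
\end{equation}
for all integers $0\le k_1,k_2,k_3\le N$ with $k_2\ge1$. Moreover, for every mode $0$ and integer $k\ge1$ there is $c>0$ with
\begin{equation}\label{D1}
|k\omega_0-\omega_j|\ge c\langle x_j\rangle^{-16}\quad\text{whenever }\omega_j\ne k\omega_0 .
\end{equation}
\end{lemma}

\begin{pf}
This is a Wegner-type argument \cite{wegner}. Fix the intervals, the ranks of the frequencies and the integers, which can be done in $O(N^{12})$ ways. The combination $F$ in (\ref{box}) is nondecreasing in each $C_n$ with $n\in\Lambda_2$, and $\sum_{n\in\Lambda_2}C_n\,\partial F/\partial C_n\ge\mu_2/2\ge c/N$. Hence
\[
\mathbb P(|F|\le\delta)\le KN\sum_{n\in\Lambda_2}\mathbb E\big[1_{\{|F|\le\delta\}}\,\partial F/\partial C_n\big]\le KN^2\delta .
\]
The Borel--Cantelli lemma gives (\ref{box}).

In (\ref{D1}) we may assume $\omega_j\ge\omega_0/2$ and, by (\ref{count}), that $|x_j|$ is large. Apply (Q) and (\ref{box}) with $N=2|x_j|$ and $k_3=0$ to the intervals of half-length $|x_j|/3$ about $x_0$ and $x_j$.
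\end{pf}

The next lemma rules out exact resonances. The number $2\tau_j$ in it will turn out to be the rate at which the DB shifts $\omega_j$ as $\Omega$ grows.

\begin{lemma}\label{twist}
Almost surely the frequencies $\omega_j$ are linearly independent over $\mathbb Q$, and for any two distinct modes $0$ and $j$,
\[
\tau_j=\frac{\omega_j\sum_n\psi_j(n)^2\psi_0(n)^2}{\omega_0\sum_n\psi_0(n)^4}\notin\mathbb Z .
\]
\end{lemma}

\begin{pf}
A failure means that some distinct modes $(\omega_s,\psi_s)$ annihilate one of the countably many functions
\[
\Theta=\sum_sk_s\omega_s\qquad\text{or}\qquad\Theta=\omega_1\sum_n\psi_1^2\psi_0^2-\ell\,\omega_0\sum_n\psi_0^4 ,
\]
with integers $k_s\ne0$ and $\ell$. We differentiate such a relation with respect to every capacitance, and then show that the result is algebraically impossible.

\textit{Step 1: differentiation.} The realizations where $\Theta$ vanishes are covered by countably many sets $E$. Each is defined by also requiring a bound $|\psi_s(n)|\le Ke^{-a|n|}$, and that the mutually orthogonal modes $\psi_s$ lie in given closed balls of $\ell^2$. The balls are so small that a chain has at most one normalized mode in each. Then $E$ is compact in the product topology. The modes depend continuously on the point of $E$, also in an exponentially weighted norm.

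A subset of the line has only countably many isolated points. By Fubini's theorem, almost every $C\in E$ is therefore, for each $n$, a limit of points $C+t\delta_n\in E$ with $0\ne t\to0$. Fix such a $C$ for which Lemmas \ref{loc} and \ref{two} hold.

For one of the modes $(\lambda,\psi)$, put $\Gamma v=\sum_{\lambda_j\ne\lambda}\psi_j\langle\psi_j,v\rangle/(\lambda_j-\lambda)$. By (\ref{L}), (\ref{count}) and (\ref{D1}), $\Gamma$ is bounded from any exponentially weighted space to $\ell^2$. The perturbed mode $(\lambda',\psi')$ satisfies
\[
(-\Delta-\lambda C)\psi'=(\lambda'-\lambda)C\psi'+t\lambda'\psi'(n)\delta_n .
\]
Pair this with $\psi$. Then apply $\Gamma$, using $\Gamma C\psi=0$ and the normalization. Along the sequence we get
\[
\frac{\lambda'-\lambda}{t}\to-\lambda\psi(n)^2,\qquad
\frac{\psi'-\psi}{t}\to\lambda\psi(n)\,\Gamma\delta_n-\tfrac12\psi(n)^2\psi\quad\text{in }\ell^2 .
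\]
Since $\Theta$ vanishes along the sequence, for all $n$ we obtain, in the two cases,
\begin{equation}\label{rel}
\sum_sk_s\omega_s\psi_s(n)^2=0\qquad\text{or}\qquad\psi_0(n)y_0(n)+\psi_1(n)y_1(n)=0 .
\end{equation}
Here $y_s$ is $\lambda_s\Gamma_sg_s$ plus a multiple of $\psi_s$, with the gradients $g_1=2\omega_1\psi_1\psi_0^2$ and $g_0=2\omega_1\psi_1^2\psi_0-4\ell\omega_0\psi_0^3$. Thus, for some constants $b_s$,
\begin{equation}\label{yeq}
(-\Delta-\lambda_sC)y_s=\lambda_sg_s-b_sC\psi_s .
\end{equation}

\textit{Step 2: algebra.} Almost surely the $C_n$ are algebraically independent over $\mathbb Q$. Let $\mathbb F_n$ be the field generated by the $\omega_s$ and $b_s$, the values of $\psi_s$ and $y_s$ at nodes $0$ and $1$, and $C_1,\dots,C_{n-1}$. By (\ref{modes}) and (\ref{yeq}) it contains the values of $\psi_s$ and $y_s$ at nodes $0,\dots,n$. Its transcendence degree is finite, is at least $n-1$, and grows by at most one per step. So $C_n$ is transcendental over $\mathbb F_n$ for all large $n$. In particular
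\[
\psi_s(n+1)=(2-\lambda_sC_n)\psi_s(n)-\psi_s(n-1)\ne0
\]
for large $n$.

Suppose that $\sum_sa_s\psi_s(n)^2=0$ for all large $n$, with $a_s\in\mathbb F_1$. At node $n+1$ this is a polynomial identity in $C_n$, whose leading coefficient gives $\sum_sa_s\lambda_s^2\psi_s(n)^2=0$. Iterating and inverting a Vandermonde matrix yields $a_s=0$ for all $s$. This excludes the first relation in (\ref{rel}).

The second relation, at node $n+2$, is a polynomial identity in $C_n$ and $C_{n+1}$. The only contribution to $C_n^4C_{n+1}$ comes from $\sum_s\lambda_s^2C_{n+1}\psi_s(n+1)g_s(n+1)$. That coefficient equals
\[
\lambda_0^2\psi_0(n)^2\big[2\omega_1\lambda_1^2(\lambda_0^2+\lambda_1^2)\psi_1(n)^2-4\ell\omega_0\lambda_0^4\psi_0(n)^2\big].
\]
It must vanish for all large $n$, which the preceding paragraph forbids. So every $E$ is a null set.
\end{pf}

We exhaust the modes by the finite sets
\[
J_R=\{j:\ \omega_j\ge e^{-R},\ \omega_j^4|x_j|\le R^2\},\qquad R\ge1 .
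\]
Let $\mathcal H_R$ be the span of the $e_j^\pm$ with $j\in J_R$, and $\Pi_R$ the orthogonal projection on it.

\begin{lemma}\label{three}
There is an absolute constant $p\ge32$ such that, almost surely, for every mode $0$ and even $k\ge2$ there is $c>0$ with
\[
|k\omega_0\pm\omega_i\pm\omega_j|\ge cR^{-p}\qquad\text{for all }R\ge1,\quad i,j\in J_R\setminus\{0\}.
\]
\end{lemma}

\begin{pf}
Let $\omega_i\le\omega_j$. Only $F=k\omega_0-\omega_j\pm\omega_i$ with $\omega_j\ge\omega_0/2$ can be small, and then $Y=\langle x_j\rangle\le KR^2$. By Lemma \ref{twist} and (\ref{D1}), either $|F|\ge cY^{-16}$ and we are done, or $\omega_i\ge cY^{-16}$. In the second case $X=\max(\langle x_i\rangle,Y)\le KR^{130}$. For bounded $X$ only finitely many pairs occur, and $F\ne0$ by Lemma \ref{twist}. So let $X$ be large.

If $X\le Y^{65}$, take intervals of half-length $Y/3$ about $x_0$ and $x_j$, an interval of half-length $Y^{65}$ about $x_i$, and $N=3Y^{65}$. If $X>Y^{65}$, take three intervals of half-length $X/3$ and $N=2X$. In both cases (Q) applies with $s=1/65$.

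One of the terms $k\omega_0$ and $\omega_j$ enters $F$ with sign opposite to the other two terms. Call its interval $\Lambda_1$. In both cases one of the other intervals is disjoint from it. So (\ref{box}) gives $|F|\ge N^{-16}/2$, with $N\le KR^{130}$.
\end{pf}

\begin{lemma}\label{tail}
Let $W$ multiply both components at node $n$ by $e^{-a|n|}$, where $a>0$. Then for some $b>0$ the Hilbert--Schmidt norm satisfies $\|(1-\Pi_R)W\|_{\rm HS}\le Ke^{-3bR}$.
\end{lemma}

\begin{pf}
The $e_j^\pm$ form a basis of $\mathcal H$, because the difference operator has dense range in $\ell^2$. Let $\delta$ be a coordinate vector at a node $|n|\le R$, and let $z$ be its projection on the modes with $\omega_j<e^{-R}$. The discrete Sobolev inequality gives $\|z\|_\infty^2\le K\|z\|\,\|Dz\|\le Ke^{-R}\|z\|^2$. Since $\|z\|^2=\langle\delta,z\rangle\le\|z\|_\infty$, we get $\|z\|^2\le Ke^{-R}$.

By (\ref{L}), the other modes outside $J_R$ contribute at most $Ke^{KR-\gamma R^2}$ to $\|(1-\Pi_R)\delta\|^2$. Nodes with $|n|>R$ contribute at most $Ke^{-2aR}$ to the squared Hilbert--Schmidt norm.
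\end{pf}

From now on we fix a realization for which all these lemmas hold, and a mode $0$.

\subsection{The DBs generated by an Anderson mode}

Put $\theta=\Omega t$ and $V=\sqrt h\,u$, where $u=\sum_ku^{(k)}\cos k\theta$ with $k$ odd and positive. Let $X_a$ be the space with norm $\sum_{n,k}e^{a|n|}|u_n^{(k)}|$. For bounded $u$ and small $|h|$, the map
\[
\mathcal F(u,h)=h^{-3/2}f(\sqrt h\,u)=\kappa u^3+O(h)
\]
is analytic from $X_a\times\mathbb R$ to $X_{3a}$. Equation (\ref{model}) is equivalent to
\begin{equation}\label{comp}
\Big(1-\frac{\omega_j^2}{k^2\Omega^2}\Big)\langle C\psi_j,u^{(k)}\rangle=h\,\langle\psi_j,\mathcal F^{(k)}\rangle\qquad\text{for all }j,k .
\end{equation}

We cut off the small divisors smoothly. Fix $k_0$ with $k_0\omega_0\ge4\|D\|$. Call $(j,k)\neq(0,1)$ \emph{critical} if $k\le k_0$ and $\omega_j\ge\omega_0/2$. By (\ref{D1}) and Lemma \ref{twist} we can choose $\vartheta_j=c\,e^{-\sqrt{|x_j|}}$ so that $|k\omega_0-\omega_j|\ge2\vartheta_j$ for all critical pairs. Let $\chi$ be smooth, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. Let $\mathcal R(h)$ act on the $k$th harmonic as
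\[
\sum_{j:\,(j,k)\ne(0,1)}\frac{\chi_{jk}}{1-\omega_j^2/(k\Omega)^2}\,\psi_j\langle\psi_j,\cdot\rangle ,
\]
where $\chi_{jk}=\chi((k\Omega-\omega_j)/\vartheta_j)$ for critical pairs and $\chi_{jk}=1$ otherwise.

The kernel of this operator, and of each of its $h$-derivatives, is bounded by
\begin{equation}\label{ker}
Ke^{K\sqrt{|m|}-c|n-m|},
\end{equation}
uniformly in $k$ and with $c$ independent of the order of the derivative. There are three contributions to check.
\begin{enumerate}
\item For critical pairs the coefficients and their derivatives are at most $Ke^{K\sqrt{|x_j|}}$. Then (\ref{ker}) follows from (\ref{L}) and (\ref{count}).
\item For $k>k_0$ the operator is $\sum_{r\ge0}(k\Omega)^{-2r}(-C^{-1}\Delta)^rC^{-1}$. The $r$th term has norm at most $K2^{-r}$, and its kernel vanishes for $|n-m|>r$.
\item For $k\le k_0$ and $\omega_j<\omega_0/2$, use the same series with the last factor $C^{-1}$ replaced by $C^{-1}-\sum_{\omega_j\ge\omega_0/2}\psi_j\langle\psi_j,\cdot\rangle$. The kernel of the $r$th term is bounded both by $K2^{-r}$ and by $K^r$ times (\ref{ker}). A suitable weighted geometric mean of the two bounds decays geometrically in $r$.
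\end{enumerate}
In the last two cases, derivatives only add powers of $r$. So for small $a>0$, $\mathcal R(h):X_{3a}\to X_a$ is smooth in $h$.

Now consider the system
\begin{equation}\label{ift}
u=\alpha\psi_0\cos\theta+h\mathcal R(h)\mathcal F(u,h),\qquad
\frac{\Omega+\omega_0}{\Omega^2}\,\alpha=\langle\psi_0,\mathcal F^{(1)}(u,h)\rangle .
\end{equation}
At $h=0$ it reduces to $2\alpha/\omega_0=\frac34\kappa\alpha^3\sum_n\psi_0^4$, which has the simple root $\alpha_0$. The implicit function theorem gives a solution $u(h)\in X_a$ that is smooth near $h=0$.

Call $h>0$ \emph{nonresonant} if $|k\Omega-\omega_j|>\vartheta_j$ for all critical pairs. Then (\ref{ift}) implies (\ref{comp}), which proves part (a) for such $h$. Moreover, each single equation in (\ref{comp}) holds on a neighborhood of a nonresonant $h$. The equation of motion may therefore be differentiated in $h$ at these points.

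By (\ref{D1}), a critical pair excludes points of $[0,\epsilon]$ only if $\langle x_j\rangle\ge c\epsilon^{-1/16}$. By (\ref{count}), the resonant part of $[0,\epsilon]$ has measure at most $\exp(-c\epsilon^{-1/32})$ for small $\epsilon$.

\subsection{Floquet analysis of the DBs}

The coefficient $B$ in Eq.~(\ref{lin}) has period $\pi$ in $\theta$. For a Hermitian family $A(\theta)$, let $U(\theta)$ be the propagator of $\Omega\,\partial_\theta z=-iDAz$, and put $M[A]=U(\pi)$. The Floquet operator is $M[1+B]^2$.

If $G$ is constant and positive, $M[G]$ conserves $\langle z,Gz\rangle$. We shall find such a $G$ with $M[G]=M[1+B]$ on a subspace of codimension two. As in Ref.~\cite{ek}, we do not require $G$ to be diagonal. This avoids conditions on the spacing of the low-frequency modes.

\subsubsection*{Removing the phase mode}

For small $h>0$, define the currents from $V$ as the zero-mean solution of $\dot I_n=V_n-V_{n+1}$. Write the zero-mean time antiderivative of $(\sqrt{C_n}V_n,I_n)$ as $\Phi=\sqrt h\,(\alpha_0/\omega_0)\,\varphi(\theta,h)$. Then $\varphi$ is smooth in $h$ up to $h=0$. Put
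\[
\zeta_1=\partial_\theta\varphi,\qquad \zeta_2=\varphi+2h\,\partial_h\varphi+\frac{2h\theta}{\Omega}\,\partial_\theta\varphi .
\]
At $h=0$ these vectors form an orthonormal basis of the span of $e_0^\pm$. Let $P_0$ be the projection on this plane.

For nonresonant $h$ we have $Z=\mathcal D\Phi$ and $\Omega\,\partial_\theta\Phi=\nabla H(\mathcal D\Phi)$. Differentiating in $\theta$ and in $h$ shows that $\Omega\,\partial_\theta\zeta_s=(1+B)\mathcal D\zeta_s$ for $s=1,2$. Hence the $\mathcal D\zeta_s$ solve Eq.~(\ref{lin}); they are the phase and frequency shifts. Also $\langle\zeta_s,z\rangle$ is constant along every solution $z$ of Eq.~(\ref{lin}). Finally,
\begin{equation}\label{jordan}
\zeta_1(\pi)=-\zeta_1(0),\qquad\zeta_2(\pi)=-\zeta_2(0)-\frac{2\pi h}{\Omega}\,\zeta_1(0).
\end{equation}
So $M[1+B]$ maps $\mathcal N=\{\zeta_1(0),\zeta_2(0)\}^\perp$ onto itself. The matrix $\langle\zeta_r,\mathcal D\zeta_s\rangle$ is invertible at $h=0$, so for small $h$ the vectors $\mathcal D\zeta_s(0)$ span a complement of $\mathcal N$.

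For all small $h\geq0$ define
\[
A(\theta,h)=1+B+(\sigma+\sigma'h)\big(\zeta_1\langle\zeta_1,\cdot\rangle+\zeta_2\langle\zeta_2,\cdot\rangle\big).
\]
The added term detunes the mode $0$ from $\Omega$. For nonresonant $h$ it vanishes on solutions that start in $\mathcal N$, so
\begin{equation}\label{same}
M[A]=M[1+B]\quad\text{on }\mathcal N .
\end{equation}
We have $A=G_*+hW\tilde AW$, where $G_*=1+\sigma P_0$ and $\tilde A$ is bounded and smooth in $h$. The eigenvalues of $DG_*$ are $\pm\omega_j$ for $j\ne0$, and $\pm(1+\sigma)\omega_0$.

We now make three choices, in this order.

First, by (\ref{count}) and the Borel--Cantelli lemma we can fix $\sigma\in(0,\frac1{10})$ such that
\begin{equation}\label{sigma}
\operatorname{dist}\big((1+\sigma)\omega_0\pm\omega_j,\,2\omega_0\mathbb Z\big)\ge c\langle x_j\rangle^{-2}\qquad\text{for }\omega_j\ge\omega_0/2 .
\end{equation}
For smaller $\omega_j$ this distance is at least $2\omega_0/5$.

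Second, for a vector $e=e_j^\pm$ with $DG_*e=d\,e$, define
\[
s(e)=\frac d\pi\int_0^\pi\langle e,\partial_hA(\theta,0)e\rangle\,d\theta .
\]
For $j\ne0$ the added term does not contribute, because $e\perp\zeta_s$ at $h=0$. Thus
\[
s(e_j^\pm)=\pm\tfrac34\kappa\alpha_0^2\,\omega_j\sum_n\psi_j^2\psi_0^2=\pm2\tau_j .
\]
We choose $\sigma'$ so that $s(e_0^\pm)=\pm1$. By Lemma \ref{twist}, no $s(e)$ is an even integer.

Third, we \emph{mark} finitely many vectors $e_j^\pm$, including $e_0^\pm$, so that the projection $\Pi$ on their span satisfies
\begin{equation}\label{mark}
2\|D\|\sup_\theta\|(1-\Pi)\,\partial_hA(\theta,0)\|\le1 .
\end{equation}
This is possible because $W$ is compact.

\subsubsection*{Two finite-dimensional lemmas}

Let $R$ be so large that $\mathcal H_R$ contains the marked vectors. Put $A_R=G_*+\Pi_R(A-G_*)\Pi_R$, which is the identity on $\mathcal H_R^\perp$. The constants below do not depend on $R$.

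A positive matrix $G$ on $\mathcal H_R$ is called $(\delta,\rho)$-\emph{admissible} if $\|G-G_*\|\le\rho$ and $S=G^{1/2}DG^{1/2}$ has the following properties.
\begin{itemize}
\item[(i)] $|\nu-\nu'-2\ell\Omega|\ge\delta$ for all eigenvalues $\nu,\nu'$ and all integers $\ell\ne0$.
\item[(ii)] Each marked vector is within $\rho$ of a unit eigenvector. The corresponding eigenvalue, also called marked, is simple and at distance at least $\delta$ from the others.
\end{itemize}

Every propagator satisfies $UDU^*=D$. Duhamel's formula therefore gives, for the derivative in any parameter,
\begin{equation}\label{duh}
M[A]^{-1}\,\partial M[A]=-iD\int_0^\pi U^*\,\partial(A/\Omega)\,U\,d\theta .
\end{equation}

\begin{lemma}\label{step}
Let $A^0,A^1$ be continuous Hermitian families on $\mathcal H_R$ of norm at most $2$, with $\|A^1-A^0\|_{\rm HS}\le\mu$. Suppose that $M[A^0]=M[G^0]$, where $G^0$ is $(2\delta,\rho)$-admissible, $\delta\le1$, $\rho\le\frac1{10}$ and $\mu\le c\delta^2$. Then $M[A^1]=M[G^1]$ for a $(\delta,\rho+K\mu/\delta^2)$-admissible $G^1$ with $\|G^1-G^0\|\le K\mu/\delta$. If the data depend smoothly on $h$, so does $G^1$.
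\end{lemma}

\begin{pf}
Let $U_s$ be the propagator of $A^s=A^0+s(A^1-A^0)$, and let $U_G=G^{-1/2}e^{-i\theta S/\Omega}G^{1/2}$ be that of a constant $G$. Define $G^s$ by the differential equation
\[
\int_0^\pi U_G^*\,\frac{dG}{ds}\,U_G\,d\theta=\int_0^\pi U_s^*(A^1-A^0)U_s\,d\theta .
\]
Multiply on both sides by $G^{-1/2}$ and use an eigenbasis of $S$. The left side then multiplies the entries of $G^{-1/2}(dG/ds)G^{-1/2}$ by $\int_0^\pi e^{i\theta(\nu-\nu')/\Omega}d\theta$. As long as (i) holds with constant $\delta$, these factors have modulus at least $c\delta$. So the equation defines a smooth Hermitian vector field with $\|dG/ds\|_{\rm HS}\le K\mu/\delta$.

Hence $S$ moves by at most $K\mu/\delta<\delta/2$, and the solution exists up to $s=1$. The marked eigenvectors move by at most $K\mu/\delta^2$. By (\ref{duh}), $M[G^s]$ and $M[A^s]$ solve the same linear equation in $s$ with the same initial value, so they coincide.
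\end{pf}

\begin{lemma}\label{slope}
Suppose that $M[A_R]=M[G(h)]$ on $\mathcal H_R$ for $h$ in an interval, where $G(h)$ is smooth and $(\delta,\rho)$-admissible, $\delta>0$, and $h$ and $\rho$ are small. Let $\nu(h)$ be the eigenvalue of $S$ of a fixed rank. If $\ell\ne0$, or if $\nu$ is marked, then $\nu(h)-2\ell\Omega$ is monotone, with slope at least $c$ in modulus. The constant $c$ does not depend on $\delta$.
\end{lemma}

\begin{pf}
The function $\nu$ is Lipschitz. By first-order perturbation theory \cite{kato}, at almost every $h$ there is a unit eigenvector $\phi$ with
\[
\partial_h\nu=\langle\phi,\partial_hS\,\phi\rangle=\nu\,\langle v,\partial_hG\,v\rangle,\qquad v=G^{-1/2}\phi .
\]
Differentiate $M[A_R]=M[G]$ by means of (\ref{duh}), cancel $D$, and take the expectation in $v$. Since $U_Gv=e^{-i\theta\nu/\Omega}v$ and $\langle v,Gv\rangle=1$, we find
\[
\langle v,\partial_hG\,v\rangle=\frac1\pi\int_0^\pi\Big[\langle Uv,\partial_hA_R\,Uv\rangle-\frac{\langle Uv,A_RUv\rangle-1}{\Omega}\Big]d\theta .
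\]
Here $U=U_*+O(h)$, where $U_*=e^{-i\theta DG_*/\Omega}$ is unitary and diagonal in the basis $e_j^\pm$. The second term in the bracket is thus $O(h+\rho)$, and
\[
\partial_h\nu=\frac\nu\pi\int_0^\pi\langle U_*\phi,\partial_hA(\theta,0)\,U_*\phi\rangle\,d\theta+O(h+\rho).
\]
A marked eigenvalue is isolated, so it keeps its rank on the interval. Its slope is $s(e)+O(h+\rho)$, which stays away from $2\mathbb Z$. Any other eigenvector is orthogonal to the marked eigenvectors, so $\|\Pi\phi\|\le K\rho$. Then (\ref{mark}) gives $|\partial_h\nu|\le1+O(h+\rho)\le3/2$.
\end{pf}

\subsubsection*{The iteration}

Fix a small $\epsilon$ and set
\[
R_0=\epsilon^{-1/(4p)},\quad R_{m+1}=R_m^2,\quad\delta_0=\epsilon^{1/3},\quad\delta_{m+1}=e^{-bR_m},\quad\eta_m=e^{-\sqrt{R_m}} .
\]
We construct nested sets $\Sigma_m\subset[0,\epsilon]$, each a finite union of intervals. On $\Sigma_m$ we construct smooth $(\delta_m,\rho_m)$-admissible matrices $G_m(h)$ on $\mathcal H_{R_m}$, with $M[A_{R_m}]=M[G_m]$ and $\rho_m\le K\epsilon^{1/3}$.

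For $m=0$ take $\Sigma_0=[0,\epsilon]$. By Lemma \ref{three}, by (\ref{sigma}), and by (\ref{D1}) applied to the marked modes, $G_*$ is $(cR_0^{-p},0)$-admissible at $h=0$. Since $R_0^{-p}=\epsilon^{1/4}$, it is $(2\delta_0,0)$-admissible on all of $\Sigma_0$. Lemma \ref{step} with $A^0=G_*$, $A^1=A_{R_0}$ and $\mu=K\epsilon$ gives $G_0$.

Given $G_m$, extend it by the identity to $\mathcal H_{R_{m+1}}$. This adds new eigenvalues $d=\pm\omega_j$ that do not depend on $h$. By a \emph{branch} we mean a new eigenvalue, or an old eigenvalue of fixed rank. By the min-max principle, each old branch is within a factor $2$ of the eigenvalue of $D|_{\mathcal H_{R_m}}$ of the same rank. Call a branch \emph{low} if the corresponding eigenvalue of $D$ has modulus less than $\eta_m$. By (\ref{count}), at most $KR_{m+1}^2\eta_m^{-5}$ branches are not low, and at most $KR_{m+1}^2$ branches reach modulus $\omega_0$.

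From each component of $\Sigma_m$ remove the points where one of the following holds.
\begin{enumerate}
\item $|\nu-2\ell\Omega|<4\eta_m$ for some branch $\nu$ and some $\ell\ne0$.
\item $|\nu-d-2\ell\Omega|<2\delta_{m+1}$, where $d$ is new, neither $\nu$ nor $d$ is low, and either $\ell\ne0$ or $\nu$ is marked.
\end{enumerate}
Call the remainder $\Sigma_{m+1}$. On it the extended matrix is $(2\delta_{m+1},\rho_m)$-admissible. Indeed, pairs of old branches were already separated. The first exclusion gives (i) for every pair with a low member, and low branches are far from the marked ones. The second exclusion covers the remaining pairs.

By Lemma \ref{tail}, $\|A_{R_{m+1}}-A_{R_m}\|_{\rm HS}\le Ke^{-3bR_m}$. Lemma \ref{step} now gives $G_{m+1}$, with $\rho_{m+1}\le\rho_m+Ke^{-bR_m}$. This closes the induction.

It remains to measure what was removed. Only boundedly many $\ell$ occur. By Lemma \ref{slope}, or trivially if $\nu$ is new, each inequality above removes at most one interval from a component. Its length is at most $K\eta_m$ in the first case and $K\delta_{m+1}$ in the second. So each component splits into at most $KR_{m+1}^4\eta_m^{-10}\le\eta_m^{-11}$ pieces, and loses a length of at most
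\[
KR_{m+1}^2\eta_m+K\eta_m^{-11}\delta_{m+1}\le\eta_m^{1/2}.
\]
Therefore $\Sigma_m$ has at most $\prod_{l<m}\eta_l^{-11}\le\exp(22R_m^{1/4})$ components, and the total loss is at most
\begin{equation}\label{loss}
\sum_m\exp\big(22R_m^{1/4}-\tfrac12R_m^{1/2}\big)\le\exp\big(-\tfrac13\epsilon^{-1/(8p)}\big).
\end{equation}

\subsubsection*{Proof of the theorem}

Let $\Sigma$ be the union, over small dyadic $\epsilon$, of the nonresonant points of $\bigcap_m\Sigma_m$. By (\ref{loss}) and the estimate at the end of Sec.~III\,B, the bound (\ref{meas}) holds with $\beta=1/(9p)$. Part (a) has already been proved.

For $h\in\Sigma$, extend each $G_m$ by the identity to $\mathcal H$. These operators converge in norm to some $G$ with $\|G-1\|\le1/4$, and $A_{R_m}\to A$ in norm. Hence $M[A]=M[G]$. By (\ref{same}), $M[1+B]$ is unitary on $\mathcal N$ for the inner product $\langle\cdot,G\,\cdot\rangle$. All its positive and negative powers therefore have norm at most $\sqrt{5/3}$ on $\mathcal N$. Within a half period, $\|z\|$ changes by a factor of at most $e^{Kh}$, because $\mathcal D$ is skew and $\|B\|\le Kh$. This gives $\|z(t)\|\le2\|z(0)\|$. On the complementary plane, (\ref{jordan}) shows that the only Floquet multiplier is $1$. This proves (b).

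For (c), consider the return map $\mathcal P$ on the hyperplane through $Z(0)$ spanned by $\mathcal N$ and $\mathcal D\zeta_2(0)$, with $Z(0)$ as origin. The hyperplane is transverse to the flow direction $\mathcal D\zeta_1(0)$, so $\mathcal P$ is smooth near the origin. Its derivative fixes $\mathcal D\zeta_2(0)$ and equals the Floquet operator on $\mathcal N$. It is thus an isometry of an equivalent norm, in which $|\mathcal P^{\pm1}z|\le|z|+K_h|z|^2$. So $|z|$ cannot double in fewer than $1/(4K_h|z|)$ returns. Between returns the flow is Lipschitz, and (c) follows. \hfill$\square$

\section{CONCLUSIONS AND FUTURE WORK}

We have shown that stable DBs emerge from every Anderson mode of almost every infinite disordered varactor chain, at any disorder strength. Reference \cite{cp} observed this numerically for one mode of one small ring. The stability proved here is also stronger than spectral stability, since the Floquet operator conserves a positive quadratic form on the perturbations transverse to the DB family. The excluded frequency shifts have measure smaller than any power of $\epsilon$. At small amplitude, a numerical continuation would therefore be very unlikely to land on one.

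The theorem is a small-amplitude result with a threshold that is not explicit. It does not certify the finite-amplitude part of the branch computed in Ref.~\cite{cp}, and it says nothing about the excluded frequencies. The assumption of a bounded density covers nominal capacitor values with a continuous tolerance, but not an exactly discrete distribution. Discrete distributions, driven lattices with losses, and nonlinear stability beyond the time scale in part (c) remain to be studied.

\begin{thebibliography}{99}
\bibitem{anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{ks} H. Kunz and B. Souillard, Commun. Math. Phys. \textbf{78}, 201 (1980).
\bibitem{dks} F. Delyon, H. Kunz, and B. Souillard, J. Phys. A \textbf{16}, 25 (1983).
\bibitem{fsw} J. Fr\"ohlich, T. Spencer, and C. E. Wayne, J. Stat. Phys. \textbf{42}, 247 (1986).
\bibitem{af} C. Albanese and J. Fr\"ohlich, Commun. Math. Phys. \textbf{116}, 475 (1988); \textbf{138}, 193 (1991).
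\bibitem{bw08} J. Bourgain and W.-M. Wang, J. Eur. Math. Soc. \textbf{10}, 1 (2008).
\bibitem{lw} W. Liu and W.-M. Wang, \textit{Nonlinear Anderson localized states at arbitrary disorder}, arXiv:2201.00173.
\bibitem{ka} G. Kopidakis and S. Aubry, Physica D \textbf{130}, 155 (1999); \textbf{139}, 247 (2000).
\bibitem{as} S. Aubry and R. Schilling, \textit{Anomalous thermostat and intraband discrete breathers}, arXiv:0908.0169.
\bibitem{ma} R. S. MacKay and S. Aubry, Nonlinearity \textbf{7}, 1623 (1994).
\bibitem{aubry} S. Aubry, Physica D \textbf{103}, 201 (1997).
\bibitem{ak} G. Arioli and H. Koch, \textit{Some breathers and multi-breathers for FPU-type chains}, arXiv:1809.04311.
\bibitem{sw} A. Soffer and W.-M. Wang, arXiv:math/0209091.
\bibitem{bw04} J. Bourgain and W.-M. Wang, arXiv:math/0210336.
\bibitem{palmero} F. Palmero, L. Q. English, J. Cuevas, R. Carretero-Gonz\'alez, and P. G. Kevrekidis, Phys. Rev. E \textbf{84}, 026605 (2011).
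\bibitem{chase} C. Chase-Mayoral \textit{et al.}, Phys. Rev. B \textbf{109}, 075430 (2024).
\bibitem{cp} X.-L. Chen and F. Palmero, \textit{Generation of discrete breathers from linear to nonlinear Anderson disorder in electrical lattices}, arXiv:2610.38116.
\bibitem{bho} C. Bernardin, F. Huveneers, and S. Olla, Commun. Math. Phys. \textbf{365}, 215 (2019).
\bibitem{simon} B. Simon, Commun. Math. Phys. \textbf{87}, 253 (1982).
\bibitem{aw} M. Aizenman and S. Warzel, \textit{Random Operators} (American Mathematical Society, Providence, 2015), Chap.~7.
\bibitem{wegner} F. Wegner, Z. Phys. B \textbf{44}, 9 (1981).
\bibitem{ek} L. H. Eliasson and S. B. Kuksin, Commun. Math. Phys. \textbf{286}, 125 (2009).
\bibitem{kato} T. Kato, \textit{Perturbation Theory for Linear Operators} (Springer, Berlin, 1976), Chap.~II.
\end{thebibliography}

\end{document}
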